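# Elliptic curves gain rank at most one in almost all quartic fields with a given cubic resolvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an elliptic curve over a number field $k$, and let $F/k$ be a cubic extension with $E(F)[2]=0$. Order by discriminant the $S_4$- or $A_4$-quartic extensions $K/k$ with cubic resolvent $F$. We prove unconditionally that the $2^\infty$-Selmer corank of $E$ grows by $0$ or $1$ in $100\%$ of these fields, and we compute the two densities. In particular, $E(K)=E(k)$ for almost every $K$ for which parity allows it.

## 1. Introduction

Let $k$ be a number field, $E/k$ an elliptic curve, and $F/k$ a cubic field extension with Galois closure $\tilde F$. Let $\mathcal F$ be the set of isomorphism classes of quartic extensions $K/k$ with cubic resolvent $F$, ordered by the absolute norm $N\mathfrak d_{K/k}$ of the discriminant. These fields have Galois group $A_4$ if $F/k$ is cyclic, and $S_4$ otherwise. The number of them with $N\mathfrak d_{K/k}\le T$ is asymptotic to a positive multiple of $T^{1/2}$.

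Write $r_2(E/L)$ for the $\mathbb Z_2$-corank of $\mathrm{Sel}_{2^\infty}(E/L)$, and put
$$\rho(K)=r_2(E/K)-r_2(E/k).$$
Then $\operatorname{rk}E(K)-\operatorname{rk}E(k)\le\rho(K)$. Equality holds if the Tate–Shafarevich group of $E/K$ has finite $2$-primary part.

### Previous results

The best result I know for these families is Keliher's [Ke]. He assumes that:

- $k=\mathbb Q$ and $\mathrm{Sel}_2(E/\mathbb Q)=0$;
- $\mathbb Q(E[2])$ is an $S_3$-extension linearly disjoint from $\tilde F$;
- some place of $F$, unramified in $\tilde F$, is either real with $\Delta_E<0$, or odd and multiplicative with $\Delta_E$ of odd valuation.

If $\dim\mathrm{Sel}_2(E/F)$ is even, he finds $\gg T^{1/2}/(\log T)^a$ fields $K\in\mathcal F$ with $\operatorname{rk}E(K)=0$, where $a=5/6$ for $S_4$ and $a=8/9$ for $A_4$. If the dimension is odd, he obtains rank one under a parity hypothesis. These lower bounds fall short of a positive proportion.

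Smith [S1, S2] proved that $100\%$ of the quadratic twists of an elliptic curve have $2^\infty$-Selmer corank at most one. This holds for all curves over $\mathbb Q$, and under technical conditions over number fields. Our problem concerns quadratic twists over $F$, but only $O(T^{1/2})$ of the $\asymp T$ twists of conductor norm at most $T$. His density theorems therefore say nothing about it.

Other work on rank stability treats $S_3$-cubic fields and, under the extended Riemann hypothesis, cyclic fields of prime degree [KP]. It also treats certain non-abelian extensions, including $\ell$-extensions [PaR], and abelian extensions [FN].

### New results

Let $v$ be a place of $k$, and put $F_v=F\otimes k_v$ and
$$\mathcal H_v=\ker\big(F_v^\times/F_v^{\times2}\xrightarrow{\ \text{norm}\ }k_v^\times/k_v^{\times2}\big).$$
For $a\in\mathcal H_v$, consider the quadratic étale $F_v$-algebra $F_v[\sqrt a]$. Let $d_v(a)$ be the absolute norm of its discriminant over $F_v$, with $d_v(a)=1$ for $v\mid\infty$. Let $\varepsilon_v(a)$ be the product of the local root numbers of $E$ over its field factors. Define
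$$\mu_v=\frac{\sum_{a\in\mathcal H_v}\varepsilon_v(a)d_v(a)^{-1/2}}{\sum_{a\in\mathcal H_v}d_v(a)^{-1/2}},\qquad \mu=(-1)^{\dim\mathrm{Sel}_2(E/F)}\prod_{v\text{ bad for }E}\mu_v .$$

**Theorem 1.1.** *Suppose $E(F)[2]=0$. The fields $K\in\mathcal F$ with $\rho(K)=0$, with $\rho(K)=1$, and with $\rho(K)\ge2$ have natural densities*
$$\frac{1+\mu}2,\qquad\frac{1-\mu}2,\qquad 0 .$$

**Corollary 1.2.** *Suppose $E(F)[2]=0$.*

1. *For $100\%$ of $K\in\mathcal F$ we have $\operatorname{rk}E(K)\le\operatorname{rk}E(k)+1$.*
2. *The fields with $E(K)=E(k)$ have lower density at least $(1+\mu)/2$. This number is positive if $\dim\mathrm{Sel}_2(E/F)$ is even. It is also positive if $E$ has multiplicative reduction at some $v$ for which $F_v$ is not a field.*
3. *If $v\nmid2$ is multiplicative and unramified in $F$, then $\mu_v=Nv/(Nv+n_v)$, where $n_v$ is the number of places of $F$ of degree one over $v$.*

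Thus Keliher's hypotheses are replaced by the single weaker condition $E(F)[2]=0$, the base field and the rank of $E(k)$ are arbitrary, and the conclusion covers a set of density one. If Tate–Shafarevich groups are finite, the density in (2) is exact. I do not treat the case $E(F)[2]\ne0$, and I do not prove unconditionally that the rank grows when $\rho(K)=1$.

**Example.** Let $E=X_0(11)$, and let $F/\mathbb Q$ be any cyclic cubic field. Then $E(F)[2]=0$, because the $2$-division cubic is irreducible with negative discriminant. Also $r_2(E/\mathbb Q)=0$, and the nontrivial irreducible $\mathbb Q_2[C_3]$-module has dimension $2$. So $r_2(E/F)$ is even, and hence so is $\dim\mathrm{Sel}_2(E/F)$. If $11$ is inert in $F$, as for $F=\mathbb Q(\cos\frac{2\pi}7)$, then $E(K)\cong\mathbb Z/5$ for $100\%$ of $K\in\mathcal F$. If $11$ splits, this holds for a proportion at least $25/28$.

### Method

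We group the twists into grids whose members become isomorphic over a multiquadratic field $F'/F$, with Galois group $G$. The $2$-Selmer group over $F'$ is the kernel of an explicit matrix over $\mathbb F_2[G]$. Some lift of this matrix to $\mathbb Z_2[G]$ bounds the coranks of all twists in the grid. We know nothing else about the lift. However, repeated Cauchy–Schwarz bounds the relevant exponential sums by quantities that depend only on its reduction modulo $2$. A bilinear character sum estimate then applies.

Grids, differencing over cubes of twists, and bilinear estimates for symbols are ideas from Smith [S1], although none of his theorems is used. Twisting at primes with no local $2$-torsion comes from Mazur and Rubin [MR]. Morgan [Mo] varies the Cassels–Tate pairing while keeping the $2$-Selmer group fixed. The Lagrangian description of Selmer groups is that of Poonen and Rains [PoR]. Kriz and Nordentoft [KN] use group rings to interpolate twists on the analytic side.

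## 2. The family and the parity of $\rho$

Assume from now on that $E(F)[2]=0$. Fix $F\subset\bar k$, and put $M=E[2]$, $L_0=\tilde F(M)$ and $J=\mathrm{Gal}(L_0/k)$. Since $3$ divides $[L_0:F]$, the group $J\subset S_3\times\mathrm{GL}(M)$ contains the Sylow subgroup $C_3\times C_3$. The normal subgroup $1\times C_3$ has no invariants in $M$. Hence
$$H^1(F,M)\to\mathrm{Hom}(G_{L_0},M)\quad\text{is injective.}\tag{2.1}$$

Let $V=\ker(\mathrm{Ind}_F^k\mathbb F_2\to\mathbb F_2)$ and
$$\mathcal H=H^1(k,V)=\ker\big(N_{F/k}:F^\times/F^{\times2}\to k^\times/k^{\times2}\big).$$
The $V$-torsor given by a class $\alpha\ne1$ is the spectrum of a field $K_\alpha\in\mathcal F$. Every field in $\mathcal F$ arises $|\mathrm{Aut}(F/k)|$ times, and $\mathrm{Ind}_{K_\alpha}^k1=1\oplus\mathrm{Ind}_F^k\chi_\alpha$; see [CT] and [Ke, §2]. Artin formalism gives
$$\rho(K_\alpha)=r_2(E^\alpha/F),\qquad \mathfrak d_{K_\alpha/k}=\mathfrak d_{F/k}\,N_{F/k}\mathfrak d_{F(\sqrt\alpha)/F}.\tag{2.2}$$

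Let $S$ be a finite set of places of $k$ containing those dividing $2\infty$, those of bad reduction, and those ramified in $F$. Enlarge it so that:

- **(S1)** $\mathcal O_{F,S}$ is a principal ideal domain;
- **(S2)** a class in $H^1(F,M)$ that is unramified outside $S$ and trivial at all places above $S$ is zero.

The classes in (S2) form a finite group that shrinks as $S$ grows. By (2.1) and Chebotarev's theorem, each nonzero class is eventually removed.

Choose a generator $\varpi_{\mathfrak q}$ of each prime $\mathfrak q$ of $\mathcal O_{F,S}$. Let $\mathcal P$ be the set of these primes that have degree one over $k$. For $\mathfrak p\in\mathcal P$, let $R(\mathfrak p)$ be the set of the *other* primes of $F$ above $\mathfrak p\cap k$, and put
$$\alpha_{\mathfrak p}=\varpi_{\mathfrak p}\,N_{F/k}(\varpi_{\mathfrak p})\in\mathcal H .$$
Outside $S$, this element has odd valuation exactly at $R(\mathfrak p)$.

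Let $\mathcal I$ be the set of products of primes of $\mathcal P$ lying over distinct primes of $k$, and put $\alpha_{\mathfrak a}=\prod_{\mathfrak p\mid\mathfrak a}\alpha_{\mathfrak p}$. Let $\mathcal H_S\subset\mathcal H$ be the finite group of classes unramified outside $S$. It consists of the classes $\gamma N_{F/k}(\gamma)$ with $\gamma\in\mathcal O_{F,S}^\times$.

Above a prime outside $S$, the primes where $\alpha\in\mathcal H$ has odd valuation have even total degree. So they form either the empty set or a unique $R(\mathfrak p)$. Therefore
$$\mathcal H_S\times\mathcal I\to\mathcal H,\qquad(u,\mathfrak a)\mapsto\alpha=u\alpha_{\mathfrak a},$$
is a bijection, and
$$N\mathfrak d_{K_\alpha/k}=N\mathfrak d_{F/k}\,(N\mathfrak a)^2\prod_{v\in S}d_v(\alpha).\tag{2.3}$$

**Proposition 2.1.** *The number of $K\in\mathcal F$ with $N\mathfrak d_{K/k}\le T$ is asymptotic to a positive multiple of $T^{1/2}$. The mean of $(-1)^{\rho(K)}$ is $\mu$.*

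*Proof.* Let $\psi$ be a character of $\prod_{v\in S}\mathcal H_v$. The sum of $\psi(u\alpha_{\mathfrak a})$ over $u$ vanishes unless $\psi$ is trivial on $\mathcal H_S$. In that case $(\gamma)\mapsto\psi(\gamma N_{F/k}\gamma)$ is a ray class character of $F$. By weak approximation, it is nontrivial if $\psi$ is.

The series $\sum_{\mathfrak a\in\mathcal I}\psi(\alpha_{\mathfrak a})N\mathfrak a^{-s}$ is the Hecke $L$-function of this character times an Euler product that converges absolutely for $\Re s>1/2$. For $\psi=1$, this product is positive at $s=1$. Hence the number of pairs $(u,\mathfrak a)$ with $N\mathfrak a\le X$ and with prescribed image in $\prod_{v\in S}\mathcal H_v$ is $\sim cX$, where $c>0$ does not depend on the image.

By (2.3) this proves the first claim. It also shows that, in the ordering by discriminant, the images in the groups $\mathcal H_v$ are independent, with weights proportional to $d_v^{-1/2}$.

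The Cassels–Tate pairing gives $r_2(E/F)\equiv\dim\mathrm{Sel}_2(E/F)\pmod 2$. By [DD, Corollary 4.8], for any quadratic extension $F(\sqrt\alpha)/F$, the sign $(-1)^{r_2(E/F(\sqrt\alpha))}$ is the global root number of $E/F(\sqrt\alpha)$. Thus
$$(-1)^{\rho(K_\alpha)}=(-1)^{\dim\mathrm{Sel}_2(E/F)}\prod_v\varepsilon_v(\alpha).$$
Finite places of good reduction contribute $1$. So do infinite places, because the square norm condition makes the number of field factors of $F_v[\sqrt\alpha]$ even. Averaging gives $\mu$. ∎

By (2.2), (2.3) and Proposition 2.1, Theorem 1.1 reduces to the following statement, which is proved in §§3–7.

**Theorem 2.2.** *Fix $u\in\mathcal H_S$. There are $o(X)$ ideals $\mathfrak a\in\mathcal I$ with $N\mathfrak a\le X$ and $r_2(E^{u\alpha_{\mathfrak a}}/F)\ge2$.*

*Proof of Corollary 1.2 from Theorem 1.1.* Part (1) is immediate.

Suppose $\rho(K)=0$ and $P\in E(K)$. For $g\in G_k$, the point $gP-P$ is torsion and has bounded degree. By Merel's uniform boundedness theorem [Me], it is killed by an integer $m$ independent of $K$. So $P$ is defined over the fixed number field $k(m^{-1}E(k))$. Since $K/k$ has no proper intermediate field, $E(K)=E(k)$ with finitely many exceptions $K$. If $\dim\mathrm{Sel}_2(E/F)$ is even, then $\mu>-1$, because $\varepsilon_v(1)=1$ for all $v$.

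Now let $v$ be multiplicative, and let $\eta$ be the unramified character of order at most $2$ that splits the reduction. The root number over an extension of $k_v$ is $-1$ exactly when $\eta$ becomes trivial there. So $\varepsilon_v(a)=-1$ exactly when $\eta$ has odd multiplicity in $\mathrm{Ind}\,1\oplus\mathrm{Ind}\,\chi_a$, induced from $F_v$ to $k_v$.

Consider two situations:

- $F_v=k_v^3$ and $a=(b,b',bb')$;
- $F_v=k_v\times k_v(\sqrt{b'})$ with $b'$ a nonsquare, and $a=(1,b)$ with $b\in k_v^\times$.

In both, the representation is $1^{\oplus3}\oplus\chi_b\oplus\chi_{b'}\oplus\chi_{bb'}$. So $\varepsilon_v(a)=-1$ exactly when $\chi_b$ and $\chi_{b'}$ generate a group of order $4$ containing $\eta$. Such an $a$ exists. Hence $|\mu_v|<1$ when $F_v$ is not a field, which completes (2).

For (3), the group $\mathcal H_v$ has $(1+n_v)^2$ elements. Of these, $1+n_v$ are unramified and the rest have $d_v=(Nv)^2$. The case $n_v=0$ is trivial.

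If $n_v=1$, two classes are not covered above. They have the form $(\mathrm{norm}(b),b)$, with $b$ in the unramified quadratic extension and not in $k_v^\times$ modulo squares. For these the representation is $1^{\oplus2}\oplus\chi_{b'}^{\oplus2}\oplus\mathrm{Ind}\,\chi_b$. The last summand contains no character of order at most $2$, so the sign is $+1$.

Thus all unramified classes have sign $+1$, and exactly half of the ramified classes ($6$ of $12$, or $1$ of $2$) have sign $-1$. This gives (3). ∎

## 3. Coordinates and cells

### The induced module

Index the $k$-embeddings $F\to\bar k$ by $l=0,1,2$, with $0$ the inclusion. Identify $M$ with $\mathbb F_4=\mathbb F_2(\omega)$, so that the Weil pairing is $\mathrm{Tr}(a\bar b)$. Then $\mathcal M=\mathrm{Ind}_F^kM=\mathbb F_4^3$, and $C_3\times C_3\subset J$ acts by cyclic shifts and scalars. We use the Fourier coordinates
$$m^{(e)}=m_0+\omega^em_1+\omega^{2e}m_2\qquad(e=0,1,2).$$
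The induced pairing on $\mathcal M$ is $\langle m,m'\rangle=\mathrm{Tr}\sum_em^{(e)}\overline{m'^{(e)}}$.

Put $\mathcal M^0=\{m:m_0=0\}$. Since $m_0=\sum_em^{(e)}$,
$$\text{an element of }\mathcal M^0\text{ is determined by any two Fourier coordinates.}\tag{3.1}$$

Let $\pi_{fe}$ be the matrix unit that moves Fourier coordinate $e$ to position $f$. The image of $\mathbb F_2[G_k]$ in $\mathrm{End}(\mathcal M)$ contains $a\pi_{ee}$ for all $a\in\mathbb F_4$ and all $e$. The projection $\Pi(m)=(0,m_1,m_2)$ satisfies
$$\Pi=\sum_{e\ne f}\pi_{fe}.\tag{3.2}$$

Fix a place of $\bar k$ above each place of $F$. For $\mathfrak p\in\mathcal P$, choose at this place a Frobenius element $\mathrm{Fr}_{\mathfrak p}$ and an inertia element $\tau_{\mathfrak p}$ generating the tame quotient. Let $\sigma_{\mathfrak p}$ be the image of $\mathrm{Fr}_{\mathfrak p}$ in $J$. Shapiro's lemma and evaluation at $\tau_{\mathfrak p}$ identify
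$$\bigoplus_{\mathfrak q\in R(\mathfrak p)}H^1(F_{\mathfrak q},M)/H^1_{\rm ur}(F_{\mathfrak q},M)=(\mathcal M^0)^{\sigma_{\mathfrak p}}.\tag{3.3}$$
The local Tate pairing of an unramified class with value $m$ at $\mathrm{Fr}_{\mathfrak p}$ and a class with value $m'$ at $\tau_{\mathfrak p}$ is $\langle m,m'\rangle$.

The *type* of $\mathfrak p$ consists of $\sigma_{\mathfrak p}$ and the image of $\alpha_{\mathfrak p}$ in $\prod_{v\in S}\mathcal H_v$. Call $\mathfrak p$ *split* if $\sigma_{\mathfrak p}=1$. Call it *silent* if $\sigma_{\mathfrak p}$ is trivial on $\tilde F$ and has order $3$ on $M$. Both kinds have positive density.

If $\mathfrak p$ is silent and $\mathfrak q\in R(\mathfrak p)$, then $H^0(\cdot,M)$ vanishes over $F_{\mathfrak q}$ and over its multiquadratic extensions. Hence $H^1(\cdot,M)$ vanishes over these fields too.

### Cells

Fix $u\in\mathcal H_S$ and an integer $n\ge1$, and let $X\to\infty$. Implied constants may depend on $E,F,k,S,n$. A quantity is *negligible* if it is $O_A((\log X)^{-A})$ for every $A$. The symbol $\mathbb E$ denotes a uniform average.

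Put $\mathcal L=\log\log X$ and $z=\exp(\mathcal L^3)$. Cut $(0,\infty)$ into intervals, closed on the right, at the points $z(1+1/\log X)^j$ for $j\in\mathbb Z$. Let $z_0$ be the least such point exceeding $\exp(\mathcal L^2)$.

A *bin* is the set of primes in $\mathcal P$ of a given type with norm in a given interval. A bin with upper endpoint $T$ is *full* if it has at least $T/(\log X)^3$ elements.

Fix a small $\delta_0>0$. Call $\mathfrak a\in\mathcal I$ *regular* if:

1. it has at most $2\mathcal L$ prime factors, of which at most $(\log\mathcal L)^2$ have norm at most $z$;
2. it has at least $\delta_0\mathcal L$ split prime factors of norm greater than $z$, and at least $n$ silent prime factors with norm in $(z_0,z]$;
3. its prime factors of norm greater than $z_0$ lie in full bins and in distinct intervals.

All but $o(X)$ of the $\mathfrak a\in\mathcal I$ with $N\mathfrak a\le X$ are regular. Conditions 1 and 2 follow from the Turán–Kubilius inequality for ideals of $F$ and Chebotarev's theorem for the fixed field $L_0$.

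For condition 3, there are $O((\log X)^2)$ relevant bins. So the primes in bins that are not full have $\sum1/N\mathfrak p\ll1/\log X$. Each interval above $z_0$ also has $\sum1/N\mathfrak p\ll1/\log X$. Hence condition 3 fails for $O(X\mathcal L/\log X)$ ideals.

Given a regular $\mathfrak a$, take its $n$ smallest silent prime factors with norm in $(z_0,z]$, and all its prime factors of norm greater than $z$. Let each of them vary over its bin. The resulting set is the *cell*
$$\{\mathfrak b\,x_1\cdots x_n\,y_1\cdots y_t:\ x\in Z=Z_1\times\dots\times Z_n,\ \ y\in Y=Y_1\times\dots\times Y_t\},$$
where the $Z_h$ are the $n$ silent bins, the $Y_i$ are the bins above $z$, and $\mathfrak b$ is the fixed part.

Cells partition the regular ideals. We consider only cells that contain an ideal of norm at most $X$. All their members have norm at most $2X$. All estimates below are uniform in the cell. For a point $(x,y)$ of a cell, $\alpha$ denotes the corresponding class $u\alpha_{\mathfrak a}$.

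## 4. A matrix for the $2$-Selmer group over multiquadratic fields

We use the following standard facts; see [Mi, Chapter I], [PoR, §4] and [MR, §2].

- The Tate pairing on $H^1(F_{\mathfrak q},M)$ is nondegenerate and alternating. Indeed, it is the Hilbert symbol on classes $a$ of square norm in the cubic algebra of $2$-torsion points, and $(a,a)=(a,-1)=(\mathrm{norm}(a),-1)=1$.
- The Kummer image $\mathcal K_{\mathfrak q}$ of $E^\alpha$ is Lagrangian, and depends only on the local square class of $\alpha$.
- Outside $S$, the subgroup $H^1_{\rm ur}$ is Lagrangian. It equals $\mathcal K_{\mathfrak q}$ if $\alpha$ has even valuation at $\mathfrak q$, and is complementary to $\mathcal K_{\mathfrak q}$ otherwise.
- (Poitou–Tate.) Over any finite extension of $k$, take a finite set of places containing those above $S$. The classes unramified outside this set have Lagrangian image in the sum of the local groups.

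Fix a cell. The space $H_S=\bigoplus_{\mathfrak q\mid S}H^1(F_{\mathfrak q},M)$ contains two Lagrangians that are constant on the cell. They are $\bigoplus_{\mathfrak q\mid S}\mathcal K_{\mathfrak q}$ and the image of the global classes unramified outside $S$. Fix a Lagrangian $C$ complementary to both. One exists: choose a symplectic basis $e_i,f_i$ such that each of the two is spanned by basis vectors, and take the span of the $e_i+f_i$.

For $y\in Y$, let $Q$ be the union of the sets $R(\mathfrak p)$ for $\mathfrak p\mid\mathfrak by_1\cdots y_t$. Let $\Sigma$ consist of $Q$ and the places above $S$. Put
$$H=\bigoplus_{\mathfrak q\in\Sigma}H^1(F_{\mathfrak q},M),\qquad \mathcal C=C\oplus\bigoplus_{\mathfrak q\in Q}H^1_{\rm ur},\qquad U=H/\mathcal C .$$
By (3.3), we can identify $U$ throughout the cell with one fixed space
$$U=U_0\oplus U_1\oplus\dots\oplus U_t,\qquad U_i=(\mathcal M^0)^{\sigma_{y_i}}\quad(1\le i\le t).$$
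Here $U_0$ comes from $S$ and $\mathfrak b$. Regularity gives $|U_0|\le(\log X)^{o(1)}$ and $|U|\le(\log X)^{O(1)}$.

The Lagrangian $\mathcal K=\bigoplus_{\mathfrak q\in\Sigma}\mathcal K_{\mathfrak q}$ maps isomorphically to $U$. Let $\kappa:U\to\mathcal K$ be the inverse map.

Call a multiquadratic extension $F'/F$ *admissible for $y$* if all places in $\Sigma$ split completely in it, and each ramified prime lies in $R(\mathfrak p)$ for some silent $\mathfrak p$. The trivial extension is admissible. For admissible $F'$, write
$$G=\mathrm{Gal}(F'/F),\qquad\mathcal R=\mathbb F_2[G],\qquad\nu=\sum_{g\in G}g .$$
The ring $\mathcal R$ is local. Its maximal ideal $I$ is the augmentation ideal, and $\nu I=0$. Since $G$ is a $2$-group, $E(F')[2]=0$.

Our fixed places of $\bar k$ identify the sum of the local cohomology groups of $F'$ above $\Sigma$ with $H\otimes\mathcal R$. Extend the pairing on $H$ to an $\mathcal R$-bilinear one. Its coefficient at $1\in G$ is the sum of the local Tate pairings. So the two pairings give the same orthogonal complements of $\mathcal R$-submodules.

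**Lemma 4.1.** *Let $F'$ be admissible, and let $\mathbf H\subset H^1(F',M)$ be the group of classes unramified outside $\Sigma$.*

1. *Localization gives an isomorphism $\mathbf H\to U\otimes\mathcal R$. Denote its inverse by $c$.*
2. *The form $B(v,w)=\langle\mathrm{loc}\,c(v),\kappa(w)\rangle\in\mathcal R$ is symmetric. Its kernel on $U\otimes\mathcal R$ is isomorphic to $\mathrm{Sel}_2(E^\alpha/F')$ as an $\mathcal R$-module.*
3. *If $F\subset F''\subset F'$, then for $v\in U$ the corestriction of $c(v)$ is the corresponding class for $F''$. The form for $F''$ is the image of $B$ under $\mathcal R\to\mathbb F_2[\mathrm{Gal}(F''/F)]$.*

*Proof.* (1) A nonzero kernel would contain a nonzero $G$-invariant class. Since $E(F')[2]=0$, this class is the restriction of some $c_0\in H^1(F,M)$. The localization of $c_0$ lies in $\mathcal C$, because $\Sigma$ splits completely.

Also $c_0$ is unramified outside $\Sigma$, because the local cohomology vanishes at primes ramified in $F'/F$. So $c_0$ is unramified outside $S$, and its image in $H_S$ lies in $C$. The choice of $C$ and (S2) force $c_0=0$. Thus the map is injective. Poitou–Tate duality gives $\dim\mathbf H=\dim(U\otimes\mathcal R)$.

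(2) The elements $\mathrm{loc}\,c(v)-\kappa(v)$ lie in the isotropic module $\mathcal C\otimes\mathcal R$. The modules $\mathrm{loc}\,\mathbf H$ and $\mathcal K\otimes\mathcal R$ are isotropic too. Pairing two such elements therefore gives $B(v,w)+B(w,v)=0$.

A vector $v$ lies in the kernel exactly when $\mathrm{loc}\,c(v)\in\mathcal K\otimes\mathcal R$. These are the Selmer conditions above $\Sigma$. Above the sets $R(x_h)$ the local cohomology vanishes. At all other places the Selmer condition is the unramified one.

(3) Corestriction preserves unramified classes, and above $\Sigma$ it is induced by the map of group rings. Now use (1) for $F''$. ∎

We write $B^{F'}_{x,y}$ when the dependence matters. By (3), the reduction $B_0$ of $B$ modulo $I$ is the form for $F'=F$.

We record one consequence of the uniqueness in (1). For $v\in U_i$ with $i\ge1$, the class $c(v)$ is unramified outside $S$ and $R(y_i)$, and depends only on $F'$, $y_i$ and $v$. For $v\in U_0$, it depends only on $F'$ and $v$.

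## 5. Cancellation

We first prove a standard kind of bilinear estimate, with the uniformity that we need.

**Lemma 5.1.** *For each integer $D\ge1$ there is $\delta\in(0,1)$ with the following property. Let $T\ge2$, and let $L$ be a number field of degree at most $D$. Let $\Psi$ be a nonempty set of primitive quadratic Hecke characters of $L$ with $|d_L|N\mathfrak f_\psi\le T^D$. If $|b_{\mathfrak P}|\le1$ for all primes $\mathfrak P$ of $L$, then*
$$\Xi:=\sum_{\psi\in\Psi}\Big|\sum_{N\mathfrak P\le T}b_{\mathfrak P}\psi(\mathfrak P)\Big|\ll_D|\Psi|\,T\log T\,\big(|\Psi|^{-\delta}+T^{-\delta}\big).$$

*Proof.* Put $q=2D+2$. Hölder's inequality gives
$$\Xi^q\le|\Psi|^{q-1}\sum_{N\mathfrak n\le T^q}b'_{\mathfrak n}\sum_\psi a_\psi\psi(\mathfrak n),$$
for some coefficients with $|a_\psi|=1$ and $\sum|b'_{\mathfrak n}|^2\ll T^q$. By Cauchy–Schwarz,
$$\Xi^{2q}\ll|\Psi|^{2q-2}\,T^q\sum_{\psi,\psi'}\Big|\sum_{\mathfrak n}\psi(\mathfrak n)\psi'(\mathfrak n)\exp(-N\mathfrak n/T^q)\Big|.$$
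For $\psi=\psi'$, the inner sum is $O(T^q(\log T)^D)$. For $\psi\ne\psi'$, apply Mellin inversion and move the contour to $\Re s=1/2$. The convexity bound for the nonprincipal character $\psi\psi'$ then gives $O(T^{q/2+D})=O(T^{q-1})$. The lemma follows with $\delta=1/(2q)$. ∎

For $v,w\in U$ and distinct $i,j\in\{1,\dots,t\}$, put
$$\Delta_{ij}^{ef}(v,w)=v_i^{(e)}\overline{w_j^{(f)}}+w_i^{(e)}\overline{v_j^{(f)}}\in\mathbb F_4 .$$

Fix $0\le d\le n$ and $x\in Z$. For each $h\le d$, fix $x'_h\in Z_h$ such that $x_h$ and $x_h'$ lie over different primes of $k$. Put
$$\beta_h=\alpha_{x_h}\alpha_{x'_h},\qquad F'=F(\sqrt{\beta_1},\dots,\sqrt{\beta_d}).\tag{5.1}$$
Then $G$ has a basis $g_1,\dots,g_d$ dual to the $\beta_h$. Let $Y'$ be the set of $y\in Y$ for which $F'$ is admissible. It is either empty or a product of subsets $Y_i'\subset Y_i$.

**Proposition 5.2.** *Let $v,w\in U$. Suppose that some $\Delta_{ij}^{ef}(v,w)$ is nonzero, where $e=f$ if $d=0$, and $e\ne f$ if $d\ge1$. Let $\Phi$ be a function on symmetric bilinear forms $U\times U\to\mathcal R$ such that $|\Phi|\le1$ and*
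$$\Phi(B+\nu b)=(-1)^{b(v,w)}\Phi(B)\tag{5.2}$$
*for every symmetric $b:U\times U\to\mathbb F_2$. Then*
$$\frac1{|Y|}\sum_{y\in Y'}\Phi(B^{F'}_{x,y})$$
*is negligible, uniformly in all these data.*

*Proof.* Since $\Delta_{ji}^{fe}=\overline{\Delta_{ij}^{ef}}$, we may assume that the interval of $Y_i$ lies below that of $Y_j$. Fix all other coordinates of $y$, and write $\mathfrak p=y_i$ and $\mathfrak p'=y_j$.

**Step 1: separating the variables.** Order each of $R(\mathfrak p)$ and $R(\mathfrak p')$. Let $\theta$ be the vector, written additively, of the at most six quadratic residue symbols
$$\Big(\frac{\gamma}{\mathfrak q'}\Big),\qquad\gamma\in\{\alpha_{\mathfrak p}\}\cup\{\varpi_{\mathfrak q}:\mathfrak q\in R(\mathfrak p)\},\quad\mathfrak q'\in R(\mathfrak p').\tag{5.3}$$
Let $U'$ be the sum of the summands of $U$ other than $U_i$ and $U_j$. By the last paragraph of §4, the blocks of $B$ depend on $(\mathfrak p,\mathfrak p')$ as follows.

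- The block on $U'\times U_i$ depends only on $\mathfrak p$. Indeed, the pairing of an unramified class with $\kappa(a)$ depends only on $a$, and not on $\kappa$. Likewise, the block on $U'\times U_j$ depends only on $\mathfrak p'$.
- The block on $U'\times U'$ depends only on the square classes of $\alpha_{\mathfrak p}$ and $\alpha_{\mathfrak p'}$ at the $O(\mathcal L)$ fixed places of $\Sigma$.
- The block on $U_j\times U_j$ is determined by $\mathfrak p'$ and the symbols $(\alpha_{\mathfrak p}/\mathfrak q')$. So it is a function of $(\mathfrak p',\theta)$.
- The block on $U_i\times U_i$ is determined by $\mathfrak p$ and the symbols $(\alpha_{\mathfrak p'}/\mathfrak q)$ for $\mathfrak q\in R(\mathfrak p)$. The type of $\mathfrak p'$ is fixed, so Hilbert reciprocity for $(\varpi_{\mathfrak q},\alpha_{\mathfrak p'})$ makes this block a function of $(\mathfrak p,\theta)$.

Partition $Y_i'$ according to three pieces of data: the block on $U'\times U_i$, the square classes of $\alpha_{\mathfrak p}$ at the fixed places, and the function $\theta\mapsto B|_{U_i\times U_i}$. Extend this function by zero to values of $\theta$ that do not occur. Partition $Y_j'$ in the same way. There are $(\log X)^{O(1)}$ parts, so it suffices to treat one pair of parts.

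On such a pair, $\Phi(B)$ is a fixed function of $\theta$ and $B_{ij}=B|_{U_i\times U_j}$. This function is defined for all values of its two arguments, and these range over a group of bounded order. Expand it in characters. By (5.2), only characters $(-1)^{\xi(B_{ij})+\xi'(\theta)}$ satisfying
$$\xi(\nu b)=b(v_i,w_j)+b(w_i,v_j)\quad\text{for all bilinear }b:U_i\times U_j\to\mathbb F_2\tag{5.4}$$
can occur. Fix one of them.

**Step 2: passing to Hecke characters.** View $\mathcal N=\mathrm{Ind}_{F'}^kM$ as the module of functions $\mathrm{Hom}_k(F',\bar k)\to M$. Pullback and summation over fibres give $G_k$-maps $\mathrm{res}:\mathcal M\to\mathcal N$ and $\mathrm{cor}:\mathcal N\to\mathcal M$. They induce restriction and corestriction. Put
$$\mathcal W=\mathrm{Hom}(U_i,\mathcal N)\oplus(\mathrm{Ind}_F^k\mathbb F_2)^{1+|R(\mathfrak p)|},$$
with $G_k$ acting trivially on $U_i$. The action on $\mathcal W$ factors through the Galois closure $L$ of $F'(M)$ over $k$. This field has bounded degree and discriminant $z^{O(1)}$.

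By Shapiro's lemma, the map $c|_{U_i}$ and the elements $\gamma$ in (5.3) define a class $\zeta_{\mathfrak p}\in H^1(k,\mathcal W)$. It is unramified outside $S$ and the primes of $k$ below $\mathfrak p$, the $x_h$ and the $x_h'$.

Both $B_{ij}$ and $\theta$ are linear functions of the localization of $\zeta_{\mathfrak p}$ at $\mathfrak p'\cap k$. This localization lies in $H^1_{\rm ur}=\mathcal W/(\mathrm{Fr}_{\mathfrak p'}-1)\mathcal W$. Hence
$$\xi(B_{ij})+\xi'(\theta)=\lambda\big(\zeta_{\mathfrak p}(\mathrm{Fr}_{\mathfrak p'})\big)$$
for a linear form $\lambda$ on $\mathcal W$ that is $\mathrm{Fr}_{\mathfrak p'}$-invariant and depends only on $\mathfrak p'$.

At a completely split place, restriction is the map $a\mapsto a\otimes\nu$. So (5.4) gives
$$\lambda(\mathrm{res}\circ\phi,\,0)=\langle\phi(v_i),w_j\rangle+\langle\phi(w_i),v_j\rangle\qquad\text{for }\phi\in\mathrm{Hom}(U_i,\mathcal M).\tag{5.5}$$

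Split the primes $\mathfrak p'$ into $O(1)$ further parts, so that $\lambda$ and the image $\sigma$ of $\mathrm{Fr}_{\mathfrak p'}$ in $\mathrm{Gal}(L/k)$ are constant on each part. On the absolute Galois group of the fixed field $L^\sigma$, the function $\psi_{\mathfrak p}=(-1)^{\lambda\circ\zeta_{\mathfrak p}}$ is a character.

Our summand is $\psi_{\mathfrak p}(\mathfrak P')$, where $\mathfrak P'$ is the prime of $L^\sigma$ below the chosen place above $\mathfrak p'$. We have $N\mathfrak P'=N\mathfrak p'$. Distinct $\mathfrak p'$ give distinct $\mathfrak P'$, since $F\subset L^\sigma$.

**Step 3: $\psi_{\mathfrak p}$ is ramified above $\mathfrak p\cap k$.** Suppose it is not. The element $\tau_{\mathfrak p}$ lies in $G_L$, so $\zeta_{\mathfrak p}(g\tau_{\mathfrak p}g^{-1})=g\,\zeta_{\mathfrak p}(\tau_{\mathfrak p})$ for all $g\in G_k$. It follows that
$$\lambda\big(\Theta\,\zeta_{\mathfrak p}(\tau_{\mathfrak p})\big)=0\qquad\text{for all }\Theta\in\mathbb F_2[G_k].\tag{5.6}$$

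We claim that for each $a\in\mathbb F_4$, some $\Theta$ kills $\mathrm{Ind}_F^k\mathbb F_2$ and acts on $\mathcal N$ as $\mathrm{res}\circ a\pi_{fe}\circ\mathrm{cor}$.

We first arrange the action on $\mathcal N$. If $d=0$, then $\mathcal N=\mathcal M$ and $e=f$, and this was noted in §3.

Let $d\ge1$. The inertia element $\tau_{x_h}$ fixes $L_0$. It changes the sign of the square root of the $l$-th conjugate of $\beta_{h'}$ exactly when $h'=h$ and $l\ne0$. So it fixes the embeddings of $F'$ above $l=0$, and acts as $g_h$ on those above $l=1,2$. Therefore $\prod_{h\le d}(\tau_{x_h}-1)$ acts on $\mathcal N$ as $\mathrm{res}\circ\Pi\circ\mathrm{cor}$. Multiply it on the left by an element acting on $\mathcal M$ as $a\pi_{ff}$, and on the right by one acting as $\pi_{ee}$. By (3.2), this gives the required action.

Next choose $g\in G_{\tilde F}$ acting on $M$ as $\omega$. Then $g+g^2$ is the identity on $\mathcal M$ and zero on $\mathrm{Ind}_F^k\mathbb F_2$. Multiplying on the left by $g+g^2$ proves the claim.

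Let $\phi_0\in\mathrm{Hom}(U_i,\mathcal N)$ be the first component of $\zeta_{\mathfrak p}(\tau_{\mathfrak p})$. By Lemma 4.1(3) and (3.3), $\mathrm{cor}\circ\phi_0$ is the inclusion $U_i\subset\mathcal M$. Now (5.5) and (5.6) give
$$\mathrm{Tr}\big(a\,\Delta_{ij}^{ef}(v,w)\big)=0\qquad\text{for all }a\in\mathbb F_4 .$$
This contradicts the hypothesis.

**Step 4: the estimate.** Step 3 shows that $\psi_{\mathfrak p}$ determines $\mathfrak p\cap k$. So $\mathfrak p\mapsto\psi_{\mathfrak p}$ is at most three-to-one.

Let $T>z$ be the upper endpoint for $Y_j$. The discriminant of $L^\sigma$ and the conductor norms of the $\psi_{\mathfrak p}$ are $T^{O(1)}$. Lemma 5.1 bounds our sum over $(\mathfrak p,\mathfrak p')$ by
$$O\big(|Y_i|\,T\log T\,(|Y_i|^{-\delta}+T^{-\delta})\big).$$
The bins are full, so $T\le|Y_j|(\log X)^3$ and $|Y_i|\ge z/(\log X)^3$. The bound is therefore a negligible multiple of $|Y_i||Y_j|$. ∎

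## 6. Almost all Selmer classes are generic

Put $U^\sharp=U_1\oplus\dots\oplus U_t$, and let $v^\sharp$ be the projection of $v\in U$ to $U^\sharp$. Let
$$\mathrm{supp}_e(v)=\{i\ge1:v_i^{(e)}\ne0\}.$$
Call $v$ *generic* if all three supports have at least three elements. Call $(x,y)$ *good* if every nonzero vector in $\ker B_0$ is generic.

**Lemma 6.1.**

1. *If $v$ is generic and $\Delta_{ij}^{ef}(v,w)=0$ for all $i\ne j$ and $e\ne f$, then $w^\sharp\in\{0,v^\sharp\}$.*
2. *If $v^\sharp\ne0$, then at most $2^{16}$ vectors $w\in U^\sharp$ satisfy $\Delta_{ij}^{ee}(v,w)=0$ for all $i\ne j$ and all $e$.*

*Proof.* Fix $e,f$, possibly equal. Suppose both supports have at least three elements, and $\Delta_{ij}^{ef}=0$ for all $i\ne j$. For $i\in\mathrm{supp}_e(v)$ put $a_i=w_i^{(e)}/v_i^{(e)}$. Then $w_j^{(f)}=\bar a_iv_j^{(f)}$ for all $j\ne i$.

Given two such indices $i,i'$, choose $j\in\mathrm{supp}_f(v)\setminus\{i,i'\}$. This shows $a_i=a_{i'}$. Calling the common value $a$, we get $w_j^{(f)}=\bar av_j^{(f)}$ for all $j\ge1$. By symmetry, $w_j^{(e)}=av_j^{(e)}$ for all $j\ge1$.

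In (1), this gives one scalar for each Fourier coordinate, and any two of the three scalars are conjugate. So they are equal and lie in $\mathbb F_2$.

In (2), first suppose that two supports have at least three elements. Taking $e=f$ above shows that each of these two coordinates of $w$ is $0$ or $1$ times that of $v$. By (3.1), there are at most four choices of $w$.

Otherwise (3.1) shows that $v_i\ne0$ for at most four indices $i\ge1$. Fix one such $i$. At least two Fourier coordinates of $v_i$ are nonzero. If $v_j=0$, the equations force the same two coordinates of $w_j$ to vanish, so $w_j=0$. This leaves at most $16^4$ choices. ∎

**Proposition 6.2.** *All but $o(X)$ regular ideals of norm at most $X$ are good.*

*Proof.* **Kernel vectors with $v^\sharp\ne0$.** Fix a cell, a point $x\in Z$, and such a vector $v$. Apply Proposition 5.2 with $d=0$ and $\Phi(B)=(-1)^{B(v,w)}$. By Lemma 6.1(2),
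$$\mathbb E_y\,1_{v\in\ker B_0}\le\mathbb E_{w\in U^\sharp}\,\mathbb E_y\,(-1)^{B_0(v,w)}\le\frac{2^{16}}{|U^\sharp|}+\text{negligible}.$$

At each of the at least $\delta_0\mathcal L$ split indices, each Fourier coordinate maps $U_i$ onto $\mathbb F_4$. So there are $O(|U|\mathcal L^24^{-\delta_0\mathcal L})$ nongeneric vectors. Sum the displayed bound over them, and use $|U_0|\le(\log X)^{o(1)}$. This shows that only a proportion $o(1)$ of the cell has a nongeneric kernel vector with $v^\sharp\ne0$.

**Kernel vectors with $v^\sharp=0$.** Here we count ideals directly. Write $\mathfrak a=\mathfrak a_0\mathfrak a_1$, where $\mathfrak a_0$ is the product of the prime factors of norm at most $z$. By regularity, $N\mathfrak a_0\le\exp(\mathcal L^4)$.

A nonzero kernel vector with $v^\sharp=0$ gives a nonzero Selmer class $c_0$ that is unramified outside $S$ and the sets $R(\mathfrak p)$ with $\mathfrak p\mid\mathfrak a_0$. For fixed $\mathfrak a_0$, the number of classes in $H^1(F,M)$ with this ramification is $O(16^{(\log\mathcal L)^2})=(\log X)^{o(1)}$. Fix a nonzero one.

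By (2.1), composing $c_0|_{G_{L_0}}$ with a suitable linear form gives a nontrivial quadratic character $\psi$ of $L_0$. Its conductor satisfies $\log N\mathfrak f_\psi\ll\mathcal L^4$. The standard upper bound $L(s,\psi)\ll(\log 2N\mathfrak f_\psi)^{O(1)}$ for real $s>1$ yields
$$\sum_{N\mathfrak P\le X}\frac{\psi(\mathfrak P)}{N\mathfrak P}=\log L\Big(1+\frac1{\log X},\psi\Big)+O(1)\le O(\log\mathcal L).$$
Consider the primes $\mathfrak P$ of $L_0$ of degree one over $k$ with $z<N\mathfrak P\le X^{1/2}$ and $\psi(\mathfrak P)=-1$. By the last inequality and Mertens' theorem, they have $\sum1/N\mathfrak P\ge\mathcal L/2-O(\log\mathcal L)$.

For each such $\mathfrak P$, the class $c_0$ is unramified and nonzero at $\mathfrak q=\mathfrak P\cap F$. If $c_0$ is a Selmer class, then $\alpha$ must have even valuation at $\mathfrak q$. So neither prime in $R(\mathfrak q)$ divides $\mathfrak a_1$. Thus $\mathfrak a_1$ avoids a set of primes of norm at most $X^{1/2}$ whose reciprocal sum is $\gg\mathcal L$.

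We use the following bound [HR]. If $\varphi\ge0$ is multiplicative and bounded by a fixed divisor function, then
$$\sum_{m\le T}\varphi(m)\ll\frac T{\log T}\exp\Big(\sum_{p\le T}\frac{\varphi(p)}p\Big).$$
Let $\varphi(m)$ count the ideals of norm $m$ that avoid our set of primes. We find that there are $O\big(X(N\mathfrak a_0)^{-1}(\log X)^{-\delta_1}\big)$ choices of $\mathfrak a_1$, for a fixed $\delta_1>0$.

Finally $\sum1/N\mathfrak a_0\ll\log z=\mathcal L^3$. Summing over $c_0$ and $\mathfrak a_0$ gives $o(X)$. ∎

## 7. Proof of Theorem 2.2

Fix a cell.

### Schur complements

For each symmetric form $B_0:U\times U\to\mathbb F_2$, fix a complement to $\ker B_0$. Let $B$ be a symmetric $\mathcal R$-valued form that reduces to $B_0$ modulo $I$. With respect to $\ker B_0$ and its complement, write
$$B=\begin{pmatrix}\mathsf P&\mathsf Q\\ \mathsf Q^\top&\mathsf D\end{pmatrix},\qquad B^\flat=\mathsf P-\mathsf Q\mathsf D^{-1}\mathsf Q^\top .$$
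Here $\mathsf D$ is invertible, while $\mathsf P$ and $\mathsf Q$ have entries in $I$.

So $B^\flat$ is a symmetric $I$-valued form on $\ker B_0$, and $\ker B^\flat\cong\ker B$ as $\mathcal R$-modules. The construction commutes with passing to quotients of $G$. If $G\ne1$, then $\nu\in I$ and $\nu I=0$. Hence
$$(B+\nu b)^\flat=B^\flat+\nu\,b|_{\ker B_0}.\tag{7.1}$$

### Lifting to characteristic zero

Fix $y$, and order the set $Q$. The *signature* of a prime $\mathfrak p\in Z_h$ is the list of symbols $(\alpha_{\mathfrak p}/\mathfrak q)$ for $\mathfrak q\in Q$. Signatures partition $Z$ into $(\log X)^{O(1)}$ product sets $Z^\varsigma=\prod_hZ_h^\varsigma$.

Take a nonempty $Z^\varsigma$ and a base point $x^0\in Z^\varsigma$. Let $\alpha^0$ be the class corresponding to $(x^0,y)$. The field
$$F^\varsigma=F\Big(\sqrt{\alpha_{\mathfrak p}\alpha_{x^0_h}}:\ \mathfrak p\in Z^\varsigma_h,\ 1\le h\le n\Big)$$
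is admissible for $y$. Let $G^\varsigma$ be its Galois group over $F$.

The local classes of $\alpha$ at $\Sigma$ are constant on $Z^\varsigma$. Hence $B=B^{F^\varsigma}_{x,y}$ is constant there. So are $B_0$, the dimension $s=\dim\ker B_0=O(\mathcal L)$, and the property of being good. Choose a basis of $\ker B_0$.

For $x\in Z^\varsigma$, let $\chi_{x_h}$ be the character of $G^\varsigma$ given by $\alpha_{x_h}\alpha_{x_h^0}$, and put $\chi_x=\prod_h\chi_{x_h}$.

**Lemma 7.1.** *There is a matrix $A=\sum_gA_g\,g\in M_s(\mathbb Z_2[G^\varsigma])$ with $A\equiv B^\flat\pmod2$ such that, for every $x\in Z^\varsigma$,*
$$A(x):=\tfrac12\sum_g\chi_x(g)A_g\in M_s(\mathbb Z_2)\qquad\text{and}\qquad r_2(E^\alpha/F)\le s-\operatorname{rank}A(x).$$

*Proof.* Put $\Lambda=\mathbb Z_2[G^\varsigma]$, and let $\mathcal X$ be the Pontryagin dual of $\mathrm{Sel}_{2^\infty}(E^{\alpha^0}/F^\varsigma)$. Since $E(F^\varsigma)[2]=0$, the module $\mathcal X/2\mathcal X$ is dual to the $2$-Selmer group, which is $\ker B^\flat$ by Lemma 4.1. The group ring is self-dual, every $g$ equals $g^{-1}$, and $B^\flat$ is symmetric. Hence $\mathcal X/2\mathcal X\cong\operatorname{coker}B^\flat$.

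Lift the $s$ generators to a map $\varphi:\Lambda^s\to\mathcal X$. It is onto by Nakayama's lemma. Any lift of a column of $B^\flat$ maps into $2\mathcal X=\varphi(2\Lambda^s)$. So it can be changed by an element of $2\Lambda^s$ to lie in $\ker\varphi$. These columns form a lift $A$ whose cokernel surjects onto $\mathcal X$.

The $\chi_x$-eigenspace of $\mathcal X\otimes\mathbb Q_2$ has dimension $r_2(E^\alpha/F)$, which gives the inequality. The matrix $A(x)$ is integral because $B^\flat$ has entries in $I$. ∎

### Exponential sums

Let $1\le d\le n$. Let $\mathbf v,\mathbf w\in\mathbb Z_2^s$ have reductions $v,w\in\ker B_0$. Define a function on $Z$ by
$$\Gamma(x)=\exp\big(2\pi i\,\mathbf w^\top A(x)\mathbf v/2^d\big)\quad\text{for }x\in Z^\varsigma,$$
and $\Gamma(x)=0$ otherwise. Applying Cauchy–Schwarz in each of the first $d$ variables gives the box inequality
$$|\mathbb E_x\Gamma(x)|^{2^d}\le\mathbb E_{x,x'}\prod_{\epsilon\in\{0,1\}^d}\mathrm{conj}^{|\epsilon|}\,\Gamma(x^\epsilon)=:\Box_d(y,\varsigma,v,w).\tag{7.2}$$
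Here $x\in Z$ and $x'\in Z_1\times\dots\times Z_d$. The point $x^\epsilon$ is obtained by replacing $x_h$ with $x'_h$ whenever $\epsilon_h=1$, and $\mathrm{conj}$ is complex conjugation.

Suppose all the $x^\epsilon$ lie in $Z^\varsigma$. Then
$$\sum_\epsilon(-1)^{|\epsilon|}\chi_{x^\epsilon}(g)=\prod_{h\le d}\big(\chi_{x_h}(g)-\chi_{x_h'}(g)\big)\prod_{h>d}\chi_{x_h}(g).$$
This equals $\pm2^d$ if $\chi_{x_h}(g)\ne\chi_{x_h'}(g)$ for all $h\le d$, and it is $0$ otherwise. So the product in (7.2) equals
$$(-1)^{\sum_g\mathbf w^\top A_g\mathbf v},\qquad\text{summed over those }g\text{ with }\chi_{x_h}(g)\ne\chi_{x_h'}(g)\text{ for all }h\le d.\tag{7.3}$$
This depends only on $A$, $\mathbf v$ and $\mathbf w$ modulo $2$, which justifies the notation in (7.2). Set $\Box_d=0$ if $Z^\varsigma$ is empty, or if $v$ or $w$ is not in $\ker B_0$. In all cases $\Box_d\ge0$.

Let $\Omega$ be the set of pairs $(v,w)\in U^2$ with $v$ generic and $w^\sharp\notin\{0,v^\sharp\}$.

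**Lemma 7.2.** *For $(v,w)\in\Omega$ and $1\le d\le n$, the quantity $\mathbb E_y\sum_\varsigma\Box_d(y,\varsigma,v,w)$ is negligible.*

*Proof.* For given $(x,x',y)$, at most one $\varsigma$ contributes. The pairs $(x,x')$ for which some $x_h$ and $x_h'$ lie over the same prime of $k$ have proportion $O(\sum_h|Z_h|^{-1})$. This is negligible, because $|Z_h|\ge z_0/(\log X)^3$.

Fix any other pair $(x,x')$, and let $F'$ be the field (5.1). The points $x^\epsilon$ lie in a single $Z^\varsigma$ exactly when $F'$ is admissible for $y$. In that case $F'\subset F^\varsigma$, and the elements $g$ in (7.3) are those that restrict to $g_1\cdots g_d\in\mathrm{Gal}(F'/F)$.

By Lemma 4.1(3), the contribution of $(x,x',y)$ is then $\Phi(B^{F'}_{x,y})$, where
$$\Phi(B)=\begin{cases}(-1)^{\text{coefficient of }g_1\cdots g_d\text{ in }B^\flat(v,w)}&\text{if }v,w\in\ker B_0,\\0&\text{otherwise.}\end{cases}$$
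By (7.1), this function satisfies (5.2). By Lemma 6.1(1), some $\Delta_{ij}^{ef}(v,w)$ with $e\ne f$ is nonzero. So Proposition 5.2 applies. ∎

### The first moment

Call a vector in $(\mathbb Z/2^n)^s$ *primitive* if it is nonzero modulo $2$. Let $m(x,y)$ be the number of primitive vectors killed by $A(x)$. If $r_2(E^\alpha/F)\ge2$, then by Lemma 7.1 the kernel of $A(x)$ contains a rank two direct summand of $\mathbb Z_2^s$. Thus
$$r_2(E^\alpha/F)\ge2\quad\Longrightarrow\quad m(x,y)\ge\tfrac34\,4^n.\tag{7.4}$$

For each primitive $\mathbf v$, choose a direct complement $W_{\mathbf v}\cong(\mathbb Z/2^n)^{s-1}$ to its span. Orthogonality of characters gives
$$m(x,y)\le2^{-n(s-1)}\sum_{\mathbf v\text{ primitive}}\ \sum_{\mathbf w'\in W_{\mathbf v}}\exp\big(2\pi i\,\mathbf w'^\top A(x)\mathbf v/2^n\big).$$
The terms with $\mathbf w'=0$ contribute at most $2^n$.

Every other $\mathbf w'$ has the form $2^{n-d}\mathbf w$, with $1\le d\le n$ and $\mathbf w\in W_{\mathbf v}$ primitive. The reductions $v,w\in\ker B_0$ are linearly independent. If $(x,y)$ is good, then $v$, $w$ and $v+w$ are all generic, so $(v,w)\in\Omega$.

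Sum over each good $Z^\varsigma$, and apply (7.2). There are at most $2^{2ns}=(\log X)^{O(1)}$ pairs $(\mathbf v,\mathbf w')$, so
$$\mathbb E_{x,y}\big[1_{\rm good}\,m(x,y)\big]\le2^n+(\log X)^{O(1)}\sum_{d=1}^n\ \sum_{(v,w)\in\Omega}\mathbb E_y\sum_\varsigma\Box_d(y,\varsigma,v,w)^{1/2^d}.$$
There are $(\log X)^{O(1)}$ pairs $(v,w)$ and $(\log X)^{O(1)}$ values of $\varsigma$. By Hölder's inequality and Lemma 7.2, the second term is negligible.

By (7.4), the good points with $r_2(E^\alpha/F)\ge2$ therefore form a proportion at most $\frac43\,2^{-n}+o(1)$ of the cell.

The cells are disjoint and consist of ideals of norm at most $2X$. By §3 and Proposition 6.2, only $o(X)$ ideals in $\mathcal I$ of norm at most $X$ fail to be regular and good. Hence
$$\limsup_{X\to\infty}\frac1X\,\#\{\mathfrak a\in\mathcal I:\ N\mathfrak a\le X,\ r_2(E^{u\alpha_{\mathfrak a}}/F)\ge2\}\le\frac83\,2^{-n}\operatorname*{Res}_{s=1}\zeta_F(s).$$
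Since $n$ is arbitrary, this proves Theorem 2.2, and with it Theorem 1.1. ∎
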